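\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Prefix}{Prf}

\title{A Short Proof of the Transition Property for $\alpha$-Power Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restivo and Salemi asked in 1985 when two power free words $u$ and $v$ can be joined into a power free word $uwv$, and how to find the transition word $w$.

Let $L_{k,\alpha}$ be the language of $\alpha$-power free words over $k$ letters, where $k\geq 3$ and $\alpha\geq 2$ is a rational number or a rational ``number with $+$'', the case of ternary square free words being excluded. In 2020, Rukavicka proved that a transition word exists whenever $u$ is right extendable and $v$ is left extendable in $L_{k,\alpha}$. We give a short proof of this theorem, based on a single extremal choice among the prefixes of a finite word. The proof constructs $w$ and bounds its length in terms of $|u|$ and $|v|$.
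\end{abstract}

\section{Introduction}
A word of length $\beta p$ with period $p$, where $\beta\geq 1$, is called a \emph{$\beta$-power}. For instance, $01201201$ is an $\frac83$-power. A word is \emph{$\alpha$-power free} if none of its factors is a $\beta$-power with $\beta\geq\alpha$, and it is \emph{$\alpha^+$-power free} if none of its factors is a $\beta$-power with $\beta>\alpha$. As usual, we treat the two notions together by allowing $\alpha$ to be a ``number with $+$''. We write $L_{k,\alpha}$ for the set of finite $\alpha$-power free words over an alphabet $\Sigma_k$ of $k$ letters. A word $u$ is \emph{right extendable} (resp., \emph{left extendable}) in $L_{k,\alpha}$ if it is a prefix (resp., a suffix) of arbitrarily long words of $L_{k,\alpha}$.

Restivo and Salemi \cite{RS} posed five problems on extending power free words. The last two concern a given pair $u,v\in L_{k,\alpha}$:
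\begin{itemize}
\item Problem $4$: Decide whether $uwv\in L_{k,\alpha}$ for some word $w$, called a \emph{transition word}.
\item Problem $5$: Find such a word when there is one.
\end{itemize}
Petrova and Shur \cite{PS} survey these problems. They also prove the \emph{transition property} for cube free words: there is a transition word from every right extendable word to every left extendable word. Rukavicka \cite{Ruk} proved the same property for the following set of parameters.

\begin{definition}[\cite{Ruk}]
The set $\Upsilon$ consists of the pairs $(k,\alpha)$ and $(k,\alpha^+)$ with an integer $k\geq 3$ and a rational $\alpha\geq 2$, except for the pair $(3,2)$.
\end{definition}

In this article we give a simpler proof of Rukavicka's theorem for all of $\Upsilon$ (Theorem \ref{thm:main}). The only result that we quote is Thue's construction of overlap free and square free words.

The plan is as follows. Fix any letter $x$ and a long $\alpha$-power free word $y$ in which $x$ does not occur. We show that a sufficiently long extension of $u$ can be cut so that the remaining prefix $a$ may be followed by $xy$, and $axy$ still begins with $u$. The place of the cut is found by maximizing a weight, and $|a|$ is bounded independently of $y$. Symmetrically, we get an $\alpha$-power free word $yxb$ ending with $v$. A forbidden power in $axyxb$ would have to contain $xyx$. Its period would then exceed $|y|$, and the word $axyxb$ is too short for that.

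Several of these ideas come from earlier work. The marker letter $x$, the long middle part avoiding $x$, and the cutting of an extension where it agrees with the word to be appended are all in \cite{Ruk}. Markers, and joining two words through a long Thue--Morse factor, were used before that in \cite{PS}. The deletion of the second half of a square, which we use once, is the basic step of the algorithm of Grytczuk, Kozik, and Micek \cite{GKM}.

What we add is the weight in Proposition \ref{prop:cut}, together with the use of one finite word $y$ on both sides. In \cite{Ruk}, the cut is described by $5$-tuples subject to eight conditions. It is found by separating the recurrent from the non-recurrent factors of an infinite extension, and it is justified by an analysis of four positions of a square. That proof also needs K\"onig's lemma, a letter recurrent on both sides, and a further case analysis to join the two sides. None of these steps is needed here.

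Since the argument is finite, it also bounds the length of a shortest transition word and gives a finite test for one-sided extendability (Corollary \ref{cor:bound}). For integer exponents, decision procedures for one-sided extendability are due to Currie and Shelton \cite{Cur,CS}. As in \cite{Ruk}, we need long $\alpha$-power free words over $k-1$ letters, so the method does not cover binary words or ternary square free words.

\section{Preliminaries}
We fix $(k,\alpha)\in\Upsilon$ and write $L=L_{k,\alpha}$. The empty word is $\epsilon$, the reversal of a word $z$ is $z^R$, and $\Prefix(z)$ is the set of all prefixes of $z$, including $\epsilon$ and $z$. A word $f_1f_2\cdots f_m$, where $f_i\in\Sigma_k$, has \emph{period} $p\geq 1$ if $f_i=f_{i+p}$ for $1\leq i\leq m-p$.

We call a word $f$ \emph{forbidden with period $p$} if it has period $p$ and $|f|\geq\alpha p$; for a number with $+$ the inequality is strict. Thus $L$ consists of the words without forbidden factors, and it is closed under taking factors and under reversal. Because $\alpha\geq 2$, a forbidden word $f$ with period $p$ satisfies $|f|\geq 2p$, and so it ends with a square $rr$ with $|r|=p$.

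We call a nonempty word $s$ \emph{marked} if its first letter occurs in $s$ only once. Note that
\begin{equation}\label{eq:marked}
\text{if a word with period $p$ has a marked factor $s$, then $p\geq |s|$,}
\end{equation}
since otherwise the letters of $s$ at positions $1$ and $p+1$ would be equal.

Thue proved that the fixed point of $0\mapsto 01$, $1\mapsto 10$ starting with $0$ is $2^+$-power free, and he constructed an infinite $2$-power free word over three letters \cite{Thue1,Thue2}.

\section{Power Free Languages}
We begin with the middle part of the transition, which is supplied by Thue's words.

\begin{lemma}\label{lem:thue}
For every $x\in\Sigma_k$ and every $m\geq 1$ there is a word $y$ of length $m$, not containing $x$, such that $xy\in L$ and $yx\in L$.
\end{lemma}
\begin{proof}
Let $y$ be the prefix of length $m$ of Thue's binary word if $k=3$, and of his ternary word if $k>3$, written with letters other than $x$. Then $y\in L$, as $(3,2)\notin\Upsilon$. Every letter of a forbidden word occurs in it at least twice. Hence a forbidden factor of $xy$ or $yx$ cannot contain $x$, and it cannot lie in $y$ either.
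\end{proof}

The following proposition is the heart of the proof. It says that any marked word of $L$, however long, can be appended to a suitable prefix of $z$ without losing the beginning of $z$.

\begin{proposition}\label{prop:cut}
Let $n\geq 1$, let $z\in L$ have length $n2^n$, and let $s\in L$ be marked. Then there is $a\in\Prefix(z)$ such that $as\in L$ and $as$ begins with the first $n$ letters of $z$.
\end{proposition}
\begin{proof}
Among all pairs $(a,g)$ with $g\in\Prefix(s)$ and $ag\in\Prefix(z)$, choose one with the largest \emph{weight}
\[
2^{|g|}\,|ag|.
\]
The pair $(z,\epsilon)$ has weight $n2^n$, so $2^{|ag|}|ag|\geq 2^{|g|}|ag|\geq n2^n$. Hence $|ag|\geq n$. As $ag$ is a prefix of both $z$ and $as$, it remains to show that $as\in L$.

Suppose not, and let $h$ be the shortest prefix of $s$ with $ah\notin L$. Since $ag\in L$, we have $|h|>|g|$. By the minimality of $h$, the word $ah$ has a forbidden suffix, say with period $p$. This suffix contains all of $h$, because $h\in L$. Since $h$ is marked, \eqref{eq:marked} gives $p\geq|h|$. Thus
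\[
ah=crr\qquad\text{for some words $c,r$ with } |r|=p\geq|h|.
\]
It follows that $cr$ is a prefix of $a$, hence of $z$, and that $cr$ ends with $h$. Write $cr=a'h$. As $|cr|\geq\frac12|ah|$, the pair $(a',h)$ has weight
\[
2^{|h|}\,|cr|\;\geq\;2^{|h|-1}\,|ah|\;>\;2^{|g|}\,|ag|,
\]
contrary to the choice of $(a,g)$.
\end{proof}

The transition property now follows by applying the proposition on both sides of the same word $y$.

\begin{theorem}\label{thm:main}
Let $(k,\alpha)\in\Upsilon$. If $u$ is right extendable and $v$ is left extendable in $L=L_{k,\alpha}$, then there is $w\in L$ such that $uwv\in L$.
\end{theorem}
\begin{proof}
Let $n=\max\{|u|,|v|,1\}$ and $N=n2^n$. Choose $z_1,z_2\in L$ of length $N$ such that $z_1$ begins with $u$ and $z_2$ ends with $v$. Take any letter $x$, and let $y$ be a word of length $2N+1$ given by Lemma \ref{lem:thue}. The words $xy$ and $(yx)^R$ are marked and belong to $L$.

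Apply Proposition \ref{prop:cut} to $z_1$ and $xy$. Apply it also to $z_2^R$ and $(yx)^R$, and reverse the result. We obtain words $a,b$ of length at most $N$ such that
\[
axy\in L\text{ begins with }u,\qquad yxb\in L\text{ ends with }v.
\]
Suppose that $axyxb$ has a forbidden factor $f$ with period $p$. It lies neither in $axy$ nor in $yxb$, so it contains the central $xyx$. By \eqref{eq:marked} we have $p\geq|xy|=2N+2$, and therefore
\[
|f|\geq 2p\geq 4N+4>|axyxb|,
\]
which is impossible. Hence $axyxb\in L$. This word begins with $u$, ends with $v$, and is longer than $|u|+|v|$. So it equals $uwv$ for some word $w$, and $w\in L$.
\end{proof}

Every choice in this construction of $w$ is made from an explicit finite set. Moreover, extendability was used only to obtain $z_1$ and $z_2$. As a result, Problems $4$ and $5$ reduce to a finite search for all pairs of words, extendable or not.

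\begin{corollary}\label{cor:bound}
Let $u,v\in L$, let $n=\max\{|u|,|v|,1\}$, and let $N=n2^n$.
\begin{enumerate}
\item If there is a transition word from $u$ to $v$, then there is one, $w$, with $|uwv|\leq 4N+3$.
\item The word $u$ is right (resp., left) extendable if and only if it is a prefix (resp., a suffix) of a word of $L$ of length $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, let $uw'v\in L$. If $|uw'v|<N$, take $w=w'$. Otherwise the prefix and the suffix of $uw'v$ of length $N$ can serve as $z_1$ and $z_2$ in the proof of Theorem \ref{thm:main}, which yields a word $uwv\in L$ of length at most $4N+3$.

For the second claim, let $u$ be a prefix of a word $z\in L$ of length $N$. Proposition \ref{prop:cut}, applied to $z$ and the arbitrarily long words $xy$ of Lemma \ref{lem:thue}, gives arbitrarily long words of $L$ beginning with $u$. The converse is immediate, and the statement for left extendability follows by reversal.
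\end{proof}

\begin{thebibliography}{9}

\bibitem{Cur}
J.~D. Currie, \emph{On the structure and extendibility of $k$-power free words}, European J. Combin., 16 (1995), pp.~111--124.

\bibitem{CS}
J.~D. Currie and R.~O. Shelton, \emph{The set of $k$-power free words over $\Sigma$ is empty or perfect}, European J. Combin., 24 (2003), pp.~573--580.

\bibitem{GKM}
J.~Grytczuk, J.~Kozik, and P.~Micek, \emph{New approach to nonrepetitive sequences}, Random Structures Algorithms, 42 (2013), pp.~214--225; arXiv:1103.3809.

\bibitem{PS}
E.~A. Petrova and A.~M. Shur, \emph{Transition property for cube-free words}, in Computer Science -- Theory and Applications (CSR 2019), Springer, 2019; arXiv:1812.11119.

\bibitem{RS}
A.~Restivo and S.~Salemi, \emph{Some decision results on nonrepetitive words}, in Combinatorial Algorithms on Words, Springer, 1985, pp.~289--295.

\bibitem{Ruk}
J.~Rukavicka, \emph{Transition property for $\alpha$-power free languages with $\alpha\geq 2$ and $k\geq 3$ letters}, in Developments in Language Theory (DLT 2020), Springer, 2020; arXiv:2001.02184.

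\bibitem{Thue1}
A.~Thue, \emph{\"Uber unendliche Zeichenreihen}, Norske Vid. Selsk. Skr. I Mat.-Nat. Kl., 7 (1906), pp.~1--22.

\bibitem{Thue2}
A.~Thue, \emph{\"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen}, Norske Vid. Selsk. Skr. I Mat.-Nat. Kl., 1 (1912), pp.~1--67.

\end{thebibliography}

\end{document}
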